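\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}

\renewcommand{\P}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\E}{{\bf E}}
\newcommand{\Var}{{\bf Var}}
\newcommand{\Cov}{{\bf Cov}}
\newcommand{\eps}{\epsilon}
\newcommand{\CalF}{\mathcal{F}}

\begin{document}
\title{A Short Proof of Aggregation of Information\\ in Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Suppose that a population must pick one of $q \ge 2$ alternatives, and
  that its members hold independent random opinions, each favoring the
  best alternative over every other by a margin $\delta$. The opinions
  are turned into a decision by a fair and monotone rule, such as
  majority dynamics on a social network followed by a vote. Mossel,
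  Neeman and Tamuz showed that the best alternative wins with high
  probability, provided that the size $m$ of the smallest social type is
  large.

  We give a short proof of their theorem from first principles. It
  compares the election with a single less biased one, and needs no
  Fourier analysis, no imported sharp threshold theorem and no
  differential inequality. It bounds the probability of error by
  $2q\,m^{-\delta/(8q)}$, which removes a factor of $\log(1/\delta)$
  from the original exponent.
\end{abstract}

\section{Introduction}

Condorcet's jury theorem~\cite{Condorcet} says that a large majority vote
is almost certainly right when the voters are independent and each is
right a little more often than not. Voters who talk to each other are no
longer independent, and a handful of them may then sway the rest. Mossel,
Neeman and Tamuz~\cite{MNT} proved that this is ruled out by symmetry:
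information is still aggregated if each voter has many counterparts who
occupy the same position in the network.

Their proof rests on a difficult inequality for influences on product
spaces. In this paper we give an elementary proof that assumes no such
result.

\subsection{Model}
Each voter in a finite set $V$ starts with an opinion in
$[q]=\{0,\dots,q-1\}$, drawn independently from a distribution under
which the best alternative, $0$, is the likeliest. The voters interact,
and then an election is held. Both stages are deterministic, so the
winner is a function $f$ of the initial opinions. We assume that $f$
ignores the names of the alternatives, and that a winner who gains
supporters remains the winner.

\subsection{Overview of the results}
We show that the probability of a wrong outcome is polynomially small in
the size of the smallest social type (Theorem~\ref{thm:main}).

The proof couples the true opinions $Y$ with less biased opinions $X$,
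in which some supporters of $0$ have defected. Alternative $0$ still wins
at $X$ with probability at least $1/q$, and whenever it wins at $X$ it
wins at $Y$. The probability of error is therefore at most $q$ times the
covariance of these two events. This covariance is small when the voters
have small influences at $X$, which we arrange by choosing the rate of
defection with the mean value theorem.

The defectors are spread \emph{evenly} over the other alternatives. This
makes the one analytic estimate we need (Lemma~\ref{lem:pair}) a few
lines of algebra, however unlikely some of the alternatives are.

\subsection{Related work}
For two alternatives, theorems of this kind are due to Friedgut and
Kalai~\cite{FK} and Kalai~\cite{Kalai}, and derive from the theorem of
Kahn, Kalai and Linial~\cite{KKL}. The proof in~\cite{MNT} uses Kalai and
Mossel's extension~\cite{KM} of Talagrand's inequality~\cite{Talagrand},
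which in turn uses Wolff's hypercontractive estimates~\cite{Wolff}. It
then integrates a differential inequality, treating distributions with
small atoms separately. The influence inequalities also have short
derivations from logarithmic Sobolev inequalities, as in
Rossignol~\cite{Rossignol} and Falik and Samorodnitsky~\cite{FS}; on that
route one still needs the logarithmic Sobolev constant of a measure with
small atoms, and the integration. Lepsveridze and Lin~\cite{LL} removed a
logarithmic loss from the threshold theorem of~\cite{KM}, using a version
of the Kahn--Kalai--Linial theorem for general product spaces.

Our argument borrows several ideas. Deducing a sharp threshold from a
monotone coupling of two biased measures is the approach of
Lifshitz~\cite{Lifshitz} and of Keevash, Lifshitz, Long and
Minzer~\cite{KLLM}. Lemma~\ref{lem:pair} is a hypercontractive inequality
for a pair of random variables, in the sense of Ahlswede and
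G\'acs~\cite{AG}; see Chang~\cite{Chang} for monotone couplings on the
Boolean cube. Its induction step is standard~\cite{ODonnell}, and its
second moment estimate is that of Bhatia and Davis~\cite{BD}.
Lemma~\ref{lem:cov} is a version of the noise sensitivity theorem of
Benjamini, Kalai and Schramm~\cite{BKS}, in the quantitative form of
Keller and Kindler~\cite{KK}, and we follow van Handel's martingale
proof~\cite{Rosenthal}; see also~\cite{AHT}. The derivative formula is
that of Margulis~\cite{Margulis} and Russo~\cite{Russo}.

What we add is the choice of coupling, the direct proof of
Lemma~\ref{lem:pair} that it allows, and the resulting short route to the
theorem. None of the results just cited is assumed below.

\section{Definitions and results}

\subsection{Majority Dynamics}
Let $q=2$, and let $G=(V,E)$ be a finite graph with $|V|$ odd. In each of
$T$ rounds, all voters simultaneously switch to the majority opinion in
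their neighborhoods. A voter whose neighborhood has even size is added to
it or removed from it, so that there are no ties. A majority vote of the
whole population follows.

Let $\mu_\delta(G,T)$ be the probability that $0$ wins when the initial
opinions are independent and equal to $0$ with probability
$(1+\delta)/2$. Let $m(G)$ be the size of the smallest orbit of the
automorphism group of $G$.

\begin{theorem*}
  For all $G$, $T$ and $0<\delta\le1$, we have
  $\mu_\delta(G,T)\ge 1-4\,m(G)^{-\delta/16}$.
\end{theorem*}

This is a case of Theorem~\ref{thm:main} below. Indeed, the winner is a
composition of majorities of odd size, so it is fair and monotone, and it
is invariant under the automorphisms of $G$.

\subsection{Monotone Dynamics}
The following definitions are those of~\cite{MNT}. For $x,y\in[q]^V$
write $y\ge_a x$ if $y_v\in\{x_v,a\}$ for every $v$. An
\emph{aggregation function} $f:[q]^V\to[q]$ is
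\begin{enumerate}
\item \emph{fair} if $f\big((\sigma(x_v))_{v\in V}\big)=\sigma(f(x))$ for
  every $x$ and every permutation $\sigma$ of $[q]$;
\item \emph{monotone} if $f(x)=a$ and $y\ge_a x$ imply $f(y)=a$.
\end{enumerate}
The \emph{social types} are the orbits of the group of permutations of
$V$ that leave $f$ invariant, and $m(f)$ is the size of the smallest one.

For $0<\delta\le1$, let $\mathcal P_\delta$ consist of the distributions
$\P$ on $[q]$ with $\P(0)\ge\P(a)+\delta$ for all $a\ne0$. We use the
same symbol for a distribution on $[q]$ and for its product on $[q]^V$.
The \emph{efficiency} of $f$ is
\[
  \mu_\delta(f)=\inf_{\P\in\mathcal P_\delta}\P(f=0).
\]

\begin{theorem}\label{thm:main}
  If $f:[q]^V\to[q]$ is fair and monotone and $m=m(f)$, then for every
  $0<\delta\le1$,
  \[
    \mu_\delta(f)\ge 1-2q\,m^{-\delta/(8q)}.
  \]
\end{theorem}

The main theorem of~\cite{MNT} is the bound
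\begin{equation}\label{eq:original}
  \mu_\delta(f)\ge 1-C_q\exp\left(-c_q\,
    \frac{\delta\log m}{\log(1/\delta)}\right),
\end{equation}
where both constants depend only on $q$ (and are both written $C_q$
there). For any $\delta_0<1$, Theorem~\ref{thm:main}
gives~\eqref{eq:original} for all $\delta\le\delta_0$, with $C_q=2q$ and
$c_q=\log(1/\delta_0)/(8q)$. Some such restriction is necessary,
because~\eqref{eq:original} is false as $\delta\to1$; see
Section~\ref{sec:fails}. The argument in~\cite{MNT} actually produces the
denominator $\log(2q/\delta)$. Since $\log(2q/\delta)>1$,
Theorem~\ref{thm:main} gives that form for every $\delta$, with $C_q=2q$
and $c_q=1/(8q)$.

\section{Aggregation of Information}

This section contains the whole proof of our main result.

\begin{maintheorem}
  If $f:[q]^V\to[q]$ is fair and monotone and $m=m(f)$, then
  $\mu_\delta(f)\ge 1-2q\,m^{-\delta/(8q)}$ for every $0<\delta\le1$.
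\end{maintheorem}

Identify $V$ with $\{1,\dots,n\}$, and let $x^{i\to a}$ denote $x$ with
its $i$th coordinate set to $a$. Voter $i$ is \emph{pivotal} for
$g:[q]^n\to\{0,1\}$ at $x$ if $a\mapsto g(x^{i\to a})$ is not constant.
Given a distribution $\Q$ on $[q]$, the \emph{influence} of $i$ is
\[
  I^i_\Q(g)=\Q(\text{$i$ is pivotal for $g$}).
\]

We need two lemmas. In both, $0<\eps<1$, and
$(X_1,Y_1),\dots,(X_n,Y_n)$ are i.i.d.\ pairs in $[q]\times[q]$ such that
\begin{equation}\label{eq:spread}
  \Pr(X_i=a,\ Y_i=0)\ge2\eps\qquad\text{for every }a\in[q].
\end{equation}
We write $X=(X_1,\dots,X_n)$, $Y=(Y_1,\dots,Y_n)$ and
$\|Z\|_p=(\E|Z|^p)^{1/p}$. The first lemma improves slightly on the
Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:pair}
  Let $r=2/(1+\eps)$. For all $u,w:[q]^n\to\mathbb R$,
  \[
    \E[u(X)w(Y)]\le\|u(X)\|_r\,\|w(Y)\|_2 .
  \]
\end{lemma}

\begin{proof}
  First let $n=1$. We may assume that $u,w\ge0$ and
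  $\|u(X)\|_r=\|w(Y)\|_2=1$. Let $\ell\le1\le L$ be the minimum and
  maximum of $u$. The variable $Z=u(X)^r$ has mean $1$ and lies in
  $[\alpha^2,\beta^2]$, where $\alpha=\ell^{r/2}\ge\ell$ and
  $\beta=L^{r/2}\le L$. Taking expectations in
  $(\beta^2-Z)(Z-\alpha^2)\ge0$ gives
  \[
    \E Z^2\le\alpha^2+\beta^2-\alpha^2\beta^2
    =1+(\beta-\alpha)^2-(1-\alpha\beta)^2\le1+(L-\ell)^2 .
  \]
  By concavity $Z^\eps\le1+\eps(Z-1)$, and so
  \[
    \E\,u(X)^2=\E Z^{1+\eps}\le1+\eps(\E Z^2-1)\le1+\eps(L-\ell)^2 .
  \]
  On the other hand, by~\eqref{eq:spread},
  \[
    \E\big(u(X)-w(Y)\big)^2\ge2\eps\sum_{a\in[q]}\big(u(a)-w(0)\big)^2
    \ge\eps(L-\ell)^2 .
  \]
  Hence
  $2\,\E[u(X)w(Y)]=\E\,u(X)^2+\E\,w(Y)^2-\E(u(X)-w(Y))^2\le2$.

  For $n>1$, put $U(a)=\|u(X^{n\to a})\|_r$ and
  $W(b)=\|w(Y^{n\to b})\|_2$. Conditioning on $(X_n,Y_n)$ and using
  induction, and then the case $n=1$, we get
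  \[
    \E[u(X)w(Y)]\le\E[U(X_n)W(Y_n)]
    \le\|U(X_n)\|_r\|W(Y_n)\|_2=\|u(X)\|_r\|w(Y)\|_2 . \qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:cov}
  Let $\Q$ be the distribution of $X_1$. For every $g:[q]^n\to\{0,1\}$,
  \[
    \Cov\big(g(X),g(Y)\big)\le\Big(\sum_i I^i_\Q(g)^2\Big)^{\eps/2}.
  \]
\end{lemma}

\begin{proof}
  Let $\CalF_i$ be generated by the first $i$ pairs. Set
  $A_i=\E[g(X)\mid\CalF_i]-\E[g(X)\mid\CalF_{i-1}]$, and define $B_i$ in
  the same way from $g(Y)$. As the pairs are independent, $A_i$ is a
  function of $X$ and $B_i$ is a function of $Y$. Martingale increments
  at different times are orthogonal, so the covariance equals
  $\sum_i\E[A_iB_i]$, and
  \[
    \sum_i\|A_i\|_2^2=\Var\,g(X)\le1,\qquad
    \sum_i\|B_i\|_2^2=\Var\,g(Y)\le1 .
  \]
  If $X'$ is $X$ with $X_i$ independently resampled, then
  $A_i=\E[g(X)-g(X')\mid\CalF_i]$, so $\|A_i\|_1\le I^i_\Q(g)$. Since
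  $1/r=\eps+(1-\eps)/2$, H\"older's inequality gives
  $\|A_i\|_r\le\|A_i\|_1^{\eps}\|A_i\|_2^{1-\eps}$. By
  Lemma~\ref{lem:pair}, therefore,
  \[
    \sum_i\E[A_iB_i]
    \le\sum_i I^i_\Q(g)^{\eps}\,\|A_i\|_2^{1-\eps}\,\|B_i\|_2
    \le\Big(\sum_i I^i_\Q(g)^2\Big)^{\eps/2},
  \]
  where the last step is H\"older's inequality with exponents $2/\eps$,
  $2/(1-\eps)$ and $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix $\P\in\mathcal P_\delta$, and let $g=1_{\{f=0\}}$ and
  $\eps=\delta/(4q)$. For $0\le t\le4\eps$ define
  \[
    \P_t(a)=\P(a)+t\quad(a\ne0),\qquad \P_t(0)=\P(0)-(q-1)t .
  \]
  For $a\ne0$ we have $\P_t(0)-\P_t(a)\ge\delta-qt\ge0$. Thus $\P_t$ is a
  probability distribution, and $\P_t(0)\ge1/q$. Let
  $\varphi(t)=\P_t(f=0)$.

  \emph{Alternative $0$ wins often under $\P_t$.} Fix $a\ne0$. In a
  sample from $\P_t$, change each $0$ to $a$ independently with
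  probability $1-\P_t(a)/\P_t(0)$. This exchanges the probabilities of
  $0$ and $a$, so by fairness $0$ now wins with probability $\P_t(f=a)$.
  By monotonicity, if $0$ wins after the change then it won before. Hence
  $\P_t(f=0)\ge\P_t(f=a)$ for every $a$, and $\varphi(t)\ge1/q$.

  \emph{The influences are small for some $t$.} Differentiating
  $\varphi(t)=\sum_x g(x)\prod_i\P_t(x_i)$ gives
  \[
    -\varphi'(t)=\sum_i\sum_{a\ne0}
    \E_{\P_t}\big[g(X^{i\to0})-g(X^{i\to a})\big]
    \ge\sum_i I^i_{\P_t}(g),
  \]
  because each difference is $0$ or $1$ by monotonicity, and at least one
  of them is $1$ when $i$ is pivotal. Since $0\le\varphi\le1$, the mean
  value theorem provides $t\in(2\eps,4\eps)$ with
  $-\varphi'(t)\le1/(2\eps)$. Fix this $t$. Voters of the same social
  type have equal influence, so no influence exceeds $1/(2\eps m)$, and
  \begin{equation}\label{eq:small}
    \sum_i I^i_{\P_t}(g)^2\le\frac1{4\eps^2m}.
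  \end{equation}

  \emph{The coupling.} Independently for each $i$, let $(X_i,Y_i)$ equal
  $(0,0)$ with probability $\P_t(0)$ and, for each $a\ne0$, equal $(a,a)$
  with probability $\P(a)$ and $(a,0)$ with probability $t$. Then
  $X_i\sim\P_t$ and $Y_i\sim\P$, and~\eqref{eq:spread} holds because
  $\P_t(0)\ge1/q\ge t\ge2\eps$. Also $Y\ge_0X$, so $g(X)g(Y)=g(X)$ and
  \[
    \Cov\big(g(X),g(Y)\big)=\varphi(t)\,\P(f\ne0)\ge\frac1q\,\P(f\ne0).
  \]
  Lemma~\ref{lem:cov} and~\eqref{eq:small} now yield
  \[
    \P(f\ne0)\le q\,(2\eps)^{-\eps}\,m^{-\eps/2}
    \le2q\,m^{-\delta/(8q)},
  \]
  since $(2\eps)^{-\eps}\le e^{1/(2e)}<2$.
\end{proof}

\subsection{Where the original bound fails}\label{sec:fails}
Let $q=2$ and let $f$ be the majority of three voters, so that $m=3$.
When $\P(1)=(1-\delta)/2$, the probability of error is at least
$(1-\delta)^3/8$. As $\delta\to1$ we have $\log(1/\delta)\sim1-\delta$,
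so the error allowed by~\eqref{eq:original} is exponentially small in
$1/(1-\delta)$. Thus no positive constants make~\eqref{eq:original} true
for all $\delta<1$. It must be read either with $\delta$ bounded away
from $1$ or with the denominator $\log(2q/\delta)$, and
Theorem~\ref{thm:main} implies both readings.

\end{document}
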